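\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[paper=a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{T}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\newcommand{\QA}{Q_{\Aut}}

\title{AUT-INVARIANT QUASIMORPHISMS ON FREE PRODUCTS\\ FROM BLOCKS AND BRAIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karlhofer proved that, apart from the infinite dihedral group, every free product of two freely indecomposable groups carries an infinite-dimensional space of homogeneous Aut-invariant quasimorphisms vanishing on the factors. We give a short elementary proof. A single count treats all of these groups except the free group $F_2$. That case, which previously required quasimorphisms coming from actions on hyperbolic spaces, is deduced from the case $\Z/3 \ast \Z/2$ by deleting strands from four-strand braids.
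\end{abstract}

\section{Introduction}

Counting subwords, as in the work of Brooks \cite{Brooks}, is the most direct way to produce quasimorphisms, but such counts are usually not preserved by automorphisms. Brandenbursky and Marcinkowski \cite{BM} obtained Aut-invariant quasimorphisms on $F_2=\Z\ast\Z$ from quasimorphisms on mapping class groups. Karlhofer \cite{K1} treated free products of two freely indecomposable groups. He uses code quasimorphisms when no factor is infinite cyclic, weighted code quasimorphisms when one is, and the theorem of \cite{BM} when both are. Fournier-Facio and Wade \cite{FW} recovered the finitely generated case, among many other groups, from the acylindrical hyperbolicity of the automorphism group \cite{GH} and the construction of Bestvina and Fujiwara \cite{BF}. For two infinitely generated factors they rely on \cite{K1}.

In this paper we reprove Karlhofer's theorem, including the case of $F_2$, without any coarse geometry. There are two steps. In Proposition \ref{blockprop} we treat all $A \ast B\ncong F_2$ at once by counting blocks $(x,y,x,\dots,x,y)$ among the letters from $A$ in a reduced word. This step is a compression of \cite{K1}. The ideas of looking only at repetitions among the letters of one factor, and of symmetrising over the two factors, come from there. Spelling out the powers of a generator of $\Z$ merges the two constructions of \cite{K1} and makes invariance under transvections immediate. Related counts for groups acting on trees appear in \cite{IPS}.

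The main new point is Proposition \ref{braidprop}, which embeds the homogeneous Aut-invariant quasimorphisms of $\PSL(2,\Z)\cong\Z/3\ast\Z/2$ into those of $F_2$. We regard an element of $F_2$ as a braid on four strands, delete each strand in turn, and add up the values of a given quasimorphism on the four resulting elements of $\PSL(2,\Z)$. The ingredients are known. The normal copy of $F_2$ in $B_4$ and its relation to $\Aut(F_2)$ go back to Gassner \cite{Gassner} and to Dyer, Formanek and Grossman \cite{DFG}. The sum over strands is a transfer; see Malyutin \cite{Malyutin} for operators on quasimorphisms of braid groups and \cite{K2} for a similar averaging. Gaining invariance by restricting from a larger group is the strategy of \cite{BM,FW}. We prove directly what we need from these sources. The two propositions give the following.

\begin{T}[{\cite[Theorem 1]{K1}}]\label{T1}
Suppose that $A$ and $B$ are non-trivial freely indecomposable groups, not both of order two. Then the homogeneous Aut-invariant quasimorphisms on $A\ast B$ that vanish on $A\cup B$ form an infinite-dimensional vector space.
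\end{T}

The proof quotes only the basic properties of homogenisation, the classical generators of $\Aut(A\ast B)$, and textbook facts about braids and $\PSL(2,\Z)$. The two main applications in \cite{K1} follow in a few lines.

\begin{cor}[{\cite[Corollary 1.1 and Theorem 2]{K1}}]\label{C1}
Every group $G=A\ast B$ as in Theorem \ref{T1} has a stably unbounded Aut-invariant norm, and contains an element $g\in[G,G]$ with $\scl_{\Aut}(g)>0$.
\end{cor}

\section{Preliminaries}

\begin{defi}
A function $f\colon G\to\R$ on a group is a \textit{quasimorphism} if its \textit{defect}
\[
D(f)=\sup_{g,h\in G}|f(gh)-f(g)-f(h)|
\]
is finite. It is \textit{homogeneous} if $f(g^k)=kf(g)$ for all $g\in G$ and $k\in\Z$, and \textit{Aut-invariant} if $f\circ\alpha=f$ for all $\alpha\in\Aut(G)$. We write $\QA(G)$ for the space of quasimorphisms with both properties.
\end{defi}

\begin{lemma}[{\cite[Section 2.2]{Calegari}}]\label{hom}
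For every quasimorphism $f$ the limit $\bar f(g)=\lim_{k\to\infty}f(g^k)/k$ exists and defines a homogeneous quasimorphism. Every homogeneous quasimorphism is invariant under inner automorphisms.
\end{lemma}

The formula shows that $\bar f$ depends linearly on $f$ and is invariant under every automorphism that preserves $f$. Note also that a homogeneous quasimorphism which is bounded on a subgroup of finite index is zero, since every element has a positive power in that subgroup.

The elements of $A\cup B$ are the \textit{letters} of $A\ast B$. The \textit{reduced form} of $g\in A\ast B$ is its unique expression as a product of non-trivial letters taken alternately from the two factors.

\section{Automorphisms of free products}

\begin{lemma}[Fouxe-Rabinovitch \cite{FR}, see {\cite[p.~116]{Gilbert}}]\label{FR}
Let $A$ and $B$ be non-trivial and freely indecomposable, with $B\ncong\Z$. Then $\Aut(A\ast B)$ is generated by the inner automorphisms together with:
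\begin{enumerate}
\item the \emph{factor automorphisms}, that is, the elements of $\Aut(A)\times\Aut(B)$;
\item if $A\cong B$, one \emph{swap} $s$, given by an isomorphism $A\to B$ and its inverse;
\item if $A=\langle t\rangle\cong\Z$, the \emph{transvections}, which fix $B$ pointwise and send $t$ to $tb$ or $bt$ with $b\in B$.
\end{enumerate}
\end{lemma}

The usual list has partial conjugations, which conjugate one factor by a letter of the other, in place of inner automorphisms. With two factors each of these is the product of an inner automorphism and a factor automorphism.

\begin{lemma}\label{Nielsen}
Let $x,y$ be a basis of $F_2$. Then $\Aut(F_2)$ is generated by the inner automorphisms and
\[
\alpha_1\colon (x,y)\mapsto(x,yx^{-1}),\qquad \alpha_2\colon(x,y)\mapsto(y^{-1},x^{-1}).
\]
\end{lemma}

\begin{proof}
By Nielsen's theorem \cite{Nielsen}, the kernel of $\Aut(F_2)\to\GL(2,\Z)$ consists of the inner automorphisms. The images of $\alpha_1$ and $\alpha_2\alpha_1\alpha_2^{-1}$ are the elementary matrices $\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, which generate $\SL(2,\Z)$. The image of $\alpha_2$ has determinant $-1$.
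\end{proof}

\section{Block quasimorphisms}

In this section $G=A\ast B$, where $A$ and $B$ are non-trivial and freely indecomposable, $|A|\geq3$ and $B\ncong\Z$. Put $X=\{t,t^{-1}\}$ if $A=\langle t\rangle\cong\Z$, and $X=A\setminus\{1\}$ otherwise. A \textit{string} is a finite sequence in $X$. We write $ST$ for the concatenation of two strings, in which nothing is cancelled, and $T^{-1}$ for the string obtained by reversing $T$ and inverting its entries.

\begin{defi}
For $g\in G$ let $\tau(g)$ be the string that lists the letters from $A$ in the reduced form of $g$. If $A\cong\Z$, a letter $t^{\pm k}$ with $k\geq1$ is listed as $k$ entries $t^{\pm1}$.
\end{defi}

For instance, if $A\cong\Z$ and $1\neq b\in B$, then $\tau(t^2btbt^{-1})=(t,t,t,t^{-1})$.

\begin{defi}[Block quasimorphisms]
For $n\geq3$ an \textit{$n$-block} is any string of the form
\[
(x,y,\underbrace{x,\dots,x}_{n},y)\qquad\text{with } x,y\in X,\ x\neq y.
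\]
Let $c_n(T)$ be the number of occurrences of $n$-blocks as consecutive entries of $T$, overlaps allowed. Set
\[
e_n(T)=c_n(T)-c_n(T^{-1})\qquad\text{and}\qquad f_n(g)=e_n(\tau(g)).
\]
\end{defi}

\begin{lemma}\label{blockqm}
The map $f_n$ is a quasimorphism. It is invariant under factor automorphisms and transvections.
\end{lemma}

\begin{proof}
An $n$-block has $n+3$ entries, so $0\leq c_n(ST)-c_n(S)-c_n(T)\leq n+2$. Hence
\begin{equation}\label{cut}
|e_n(ST)-e_n(S)-e_n(T)|\leq n+2.
\end{equation}
For $g,h\in G$, the reduced form of $gh$ arises by cancelling a final part of $g$ against an initial part of $h$ and then merging at most one pair of letters. Therefore
\[
\tau(g)=UE_1V,\qquad \tau(h)=V^{-1}E_2W,\qquad \tau(gh)=UE_3W,
\]
where each $E_i$ has at most one entry. (If $A\cong\Z$ and two powers of $t$ merge, put the entries that cancel into $V$ and $V^{-1}$ and the others into $U$ and $W$. The $E_i$ are then empty.) Since $e_n(E_i)=0$ and $e_n(V^{-1})=-e_n(V)$, six applications of \eqref{cut} give $D(f_n)\leq6(n+2)$.

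A factor automorphism applies one permutation of $X$ to all entries of $\tau(g)$ and of $\tau(g)^{-1}=\tau(g^{-1})$, so it preserves $f_n$. For transvections, write
\[
g=b_0t^{\varepsilon_1}b_1\cdots t^{\varepsilon_k}b_k,\qquad b_i\in B,\quad \varepsilon_i=\pm1,\quad b_i\neq1\text{ whenever }\varepsilon_i=-\varepsilon_{i+1}.
\]
For any such expression $\tau(g)=(t^{\varepsilon_1},\dots,t^{\varepsilon_k})$. A transvection keeps the signs $\varepsilon_i$ and replaces each $b_i$ lying between opposite signs by a conjugate, which is again non-trivial. So it does not change $\tau(g)$.
\end{proof}

\begin{prop}\label{blockprop}
For $n\geq 3$ let $\psi_n=\bar f_n$ if $A\ncong B$, and $\psi_n=\bar f_n+\bar f_n\circ s$ if $A\cong B$. Then the $\psi_n$ are linearly independent elements of $\QA(G)$, and they vanish on letters.
\end{prop}

\begin{proof}
If $A\ncong B$, then $\psi_n\in\QA(G)$ by Lemmas \ref{hom}, \ref{FR} and \ref{blockqm}. The same lemmas apply if $A\cong B$, because then there are no transvections and $s$ is an involution normalising the group of factor automorphisms. The string of any power of a letter is constant or empty, so $\psi_n$ vanishes on letters.

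Choose distinct $x,y\in X$ and a non-trivial $b\in B$. For $m\geq3$ put
\[
g_m=(yb)(xb)^m(yb)^2(xb)^2.
\]
The string $\tau(g_m^k)$ consists of alternating runs of $y$'s and $x$'s, with lengths $1,m,2,2$ repeated $k$ times. An $n$-block in it amounts to a run of length $1$ followed by a run of length $n$, neither of them at an end of the string. There are $k-1$ of these if $n=m$, and none otherwise. The inverse string contains no $n$-block, since there a run of length $1$ can only be followed by a run of length $2$. Thus $\bar f_n(g_m)=\delta_{nm}$. If $A\cong B$, all entries of $\tau(s(g_m^k))$ equal $s(b)$, so $\bar f_n(s(g_m))=0$. In both cases $\psi_n(g_m)=\delta_{nm}$, which proves linear independence.
\end{proof}

\section{Braid quasimorphisms}

Let $B_n$ be the braid group with its standard generators $\sigma_1,\dots,\sigma_{n-1}$, and let $\mu$ be the mirror automorphism $\sigma_i\mapsto\sigma_i^{-1}$. In $\Gamma=\PSL(2,\Z)\cong\Z/3\ast\Z/2$ consider
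\[
R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
Since $RLR=LRL$, there is a homomorphism $B_3\to\Gamma$ with $\sigma_1\mapsto R$ and $\sigma_2\mapsto L$. Conjugation by $\operatorname{diag}(1,-1)$ is an automorphism of $\Gamma$ that inverts $R$ and $L$, and we denote it by $\mu$ as well. Recall that $\langle R^2,L^2\rangle$ is the principal congruence subgroup of level two, which has index six in $\Gamma$.

\begin{defi}[Braid quasimorphisms]
For $\beta\in B_4$ and $1\leq i\leq4$, delete the strand of $\beta$ that starts at position $i$, and let $d_i(\beta)$ be the image in $\Gamma$ of the remaining three-strand braid. For $\phi\in\QA(\Gamma)$ define
\[
\Phi\colon B_4\to\R,\qquad \Phi(\beta)=\sum_{i=1}^4\phi(d_i(\beta)).
\]
\end{defi}

\begin{example}\label{table}
The maps $d_i$ are homomorphisms on pure braids. Consider the pure braids $u=\sigma_1^2\sigma_3^{-2}$, in which the pairs of strands $1,2$ and $3,4$ make opposite full twists, and $v=\sigma_2\sigma_1^2\sigma_2$, in which strand $3$ travels once around strands $1$ and $2$. Deleting strands gives
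\[
\begin{array}{c|cccc}
 & d_1 & d_2 & d_3 & d_4\\ \hline
\rule{0pt}{2.6ex}u & L^{-2} & L^{-2} & R^2 & R^2\\
v & R^2 & R^2 & 1 & R^{-2}
\end{array}
\]
For the last entry, note that $LR^2L=\left(\begin{smallmatrix}-1&2\\0&-1\end{smallmatrix}\right)$, which equals $R^{-2}$ in $\Gamma$.
\end{example}

\begin{lemma}\label{braidqm}
The map $\Phi$ is a quasimorphism and $\Phi\circ\mu=\Phi$.
\end{lemma}

\begin{proof}
If the strand of $\beta$ that starts at position $i$ ends at position $j(i)$, then $d_i(\beta\gamma)=d_i(\beta)d_{j(i)}(\gamma)$. As $j$ is a permutation, applying $\phi$ and summing over $i$ gives $D(\Phi)\leq4D(\phi)$. Switching all crossings commutes with deleting a strand, so $d_i\circ\mu=\mu\circ d_i$. Finally, $\phi\circ\mu=\phi$ because $\phi$ is Aut-invariant.
\end{proof}

Define a homomorphism $\iota\colon F_2\to B_4$ on the basis $x,y$ by
\[
\iota(x)=a=\sigma_1\sigma_3^{-1},\qquad \iota(y)=b=\sigma_2a\sigma_2^{-1},
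\]
and two automorphisms of $B_4$ by $\nu_1(\beta)=\sigma_1\beta\sigma_1^{-1}$ and $\nu_2(\beta)=\sigma_2\mu(\beta)\sigma_2^{-1}$.

\begin{lemma}\label{normal}
We have $\nu_i\circ\iota=\iota\circ\alpha_i$ for $i=1,2$, and the subgroup $K=\iota(F_2)$ is normal in $B_4$.
\end{lemma}

\begin{proof}
Since $\sigma_1$ and $\sigma_3$ commute, $\nu_1(a)=a$ and $\mu(a)=a^{-1}$. The latter gives $\nu_2(a)=b^{-1}$ and $\nu_2(b)=a^{-1}$. The other two braid relations can be written as
\begin{equation}\label{braid}
\sigma_2\sigma_j^{-1}\sigma_2^{-1}=\sigma_j^{-1}\sigma_2^{-1}\sigma_j\qquad(j=1,3).
\end{equation}
Hence
\[
\sigma_1b=(\sigma_1\sigma_2\sigma_1)\sigma_3^{-1}\sigma_2^{-1}=\sigma_2\sigma_1(\sigma_2\sigma_3^{-1}\sigma_2^{-1})=\sigma_2\sigma_1\sigma_3^{-1}\sigma_2^{-1}\sigma_3=b\sigma_3,
\]
that is, $\nu_1(b)=ba^{-1}$. This proves the first claim, and so $\nu_1(K)=\nu_2(K)=K$. The normaliser of $K$ therefore contains $\sigma_1$, $a^{-1}\sigma_1=\sigma_3$ and $\nu_2(\sigma_1)$. By \eqref{braid} the last element is $\sigma_1^{-1}\sigma_2^{-1}\sigma_1$, so the normaliser also contains $\sigma_2$.
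\end{proof}

\begin{prop}\label{braidprop}
The assignment $\phi\mapsto\bar\Phi\circ\iota$ is an injective linear map $\QA(\Gamma)\to\QA(F_2)$.
\end{prop}

\begin{proof}
By Lemmas \ref{hom} and \ref{braidqm}, $\bar\Phi$ is invariant under conjugation and under $\mu$, hence under $\nu_1$ and $\nu_2$. Lemmas \ref{normal} and \ref{Nielsen} then show that $\bar\Phi\circ\iota\in\QA(F_2)$. Linearity is clear.

For injectivity let $H=\langle u,v\rangle$, with $u$ and $v$ as in Example \ref{table}. The $d_i$ are homomorphisms on $H$, so $\bar\Phi=\Phi$ there. The table shows that $d_1=d_2$ on $H$ and that $d_3(H)$ and $d_4(H)$ lie in $\langle R\rangle$. Moreover, $\phi$ vanishes on $\langle R\rangle$ because $\mu$ inverts $R$. Consequently,
\[
\bar\Phi(h)=2\phi(d_1(h))\qquad\text{for all }h\in H,
\]
and in particular $\bar\Phi(v)=2\phi(R^2)=0$.

Suppose that $\bar\Phi$ vanishes on $K$. Since $u=a^2\in K$ and $K$ is normal, every $h\in H$ has the form $v^k\kappa$ with $k\in\Z$ and $\kappa\in K$. Hence $|\bar\Phi(h)|\leq D(\bar\Phi)$. So $\phi$ is bounded on the finite index subgroup $d_1(H)=\langle R^2,L^2\rangle$, and therefore $\phi=0$.
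\end{proof}

\section{Applications of block and braid quasimorphisms}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose first that at most one factor is infinite cyclic. Name the factors so that $A$ is the infinite cyclic one if there is one, and so that $|A|\geq3$ otherwise. Then Proposition \ref{blockprop} gives the result. In particular $\QA(\Z/3\ast\Z/2)$ is infinite-dimensional, and by Proposition \ref{braidprop} so is $\QA(F_2)$. Every element of $\QA(F_2)$ vanishes on letters, because it is homogeneous and invariant under $(x,y)\mapsto(x^{-1},y^{-1})$.
\end{proof}

Recall that a norm is \textit{stably unbounded} if it tends to infinity along the powers of some element. For $g\in[G,G]$ let $\cl_{\Aut}(g)$ be the least number of factors $(\alpha(h)h^{-1})^{\pm1}$, with $\alpha\in\Aut(G)$ and $h\in G$, whose product is $g$. Then $\scl_{\Aut}(g)=\lim_{k\to\infty}\cl_{\Aut}(g^k)/k$. The estimates below are standard; compare \cite[Lemma 2.1]{KK} and \cite[Section 3]{FW}.

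\begin{proof}[Proof of Corollary \ref{C1}]
Take a non-zero $\psi\in\QA(G)$ that vanishes on letters, and let $D$ be its defect. The word norm defined by all images of letters under automorphisms is Aut-invariant and satisfies $k|\psi(g)|\leq D\|g^k\|$ for $k\geq1$. So it is stably unbounded.

Every element of $G$ is the product of two letters and an element of $[G,G]$. As $\psi$ is unbounded, there is thus some $g\in[G,G]$ with $\psi(g)\neq0$. From $|\psi(\alpha(h)h^{-1})|\leq D$ we get $k|\psi(g)|\leq2D\cl_{\Aut}(g^k)$, and hence $\scl_{\Aut}(g)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M. Bestvina and K. Fujiwara, \textit{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002).

\bibitem{BM} M. Brandenbursky and M. Marcinkowski, \textit{Aut-invariant norms and Aut-invariant quasimorphisms on free and surface groups}, Comment. Math. Helv. 94 (2019); arXiv:1702.01662.

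\bibitem{Brooks} R. Brooks, \textit{Some remarks on bounded cohomology}, in: Riemann surfaces and related topics, Ann. of Math. Stud. 97, Princeton University Press, 1981.

\bibitem{Calegari} D. Calegari, \textit{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem{DFG} J. L. Dyer, E. Formanek and E. K. Grossman, \textit{On the linearity of automorphism groups of free groups}, Arch. Math. 38 (1982).

\bibitem{FW} F. Fournier-Facio and R. D. Wade, \textit{Aut-invariant quasimorphisms on groups}, arXiv:2211.00800.

\bibitem{FR} D. I. Fouxe-Rabinovitch, \textit{\"Uber die Automorphismengruppen der freien Produkte I, II}, Mat. Sbornik 8 (1940) and 9 (1941).

\bibitem{Gassner} B. J. Gassner, \textit{On braid groups}, Abh. Math. Sem. Univ. Hamburg 25 (1961).

\bibitem{GH} A. Genevois and C. Horbez, \textit{Acylindrical hyperbolicity of automorphism groups of infinitely ended groups}, J. Topol. 14 (2021).

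\bibitem{Gilbert} N. D. Gilbert, \textit{Presentations of the automorphism group of a free product}, Proc. London Math. Soc. (3) 54 (1987).

\bibitem{IPS} A. Iozzi, C. Pagliantini and A. Sisto, \textit{Characterising actions on trees yielding non-trivial quasimorphisms}, arXiv:1411.7852.

\bibitem{K1} B. Karlhofer, \textit{Aut-invariant quasimorphisms on free products}, arXiv:2103.01354.

\bibitem{K2} B. Karlhofer, \textit{Aut-invariant quasimorphisms on graph products of abelian groups}, arXiv:2107.12171.

\bibitem{KK} M. Kawasaki and M. Kimura, \textit{$\hat G$-invariant quasimorphisms and symplectic geometry of surfaces}, Israel J. Math. 247 (2022).

\bibitem{Malyutin} A. V. Malyutin, \textit{Operators in the spaces of pseudocharacters of braid groups}, Algebra i Analiz 21 (2009), no.~2.

\bibitem{Nielsen} J. Nielsen, \textit{Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden}, Math. Ann. 78 (1917).

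\end{thebibliography}

\end{document}
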